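\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ub}{U^{\geq 0}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Full symmetry algebras of half-infinite XXZ chains]{The full non-Abelian symmetry algebras\\ of half-infinite XXZ spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary boundary field, all elements of the quantum loop algebra of $sl_2$ that are symmetries of the half-infinite XXZ spin chain are determined. Five types of coideal subalgebras occur. Four are generated by the operators of Baseilhac and Belliard, and the fifth is isomorphic to none of these. The same description holds for any spin. For the two triangular types, Chevalley-type and Drinfeld-type presentations and Poincar\'e--Birkhoff--Witt bases are obtained: these algebras are the $q$-Onsager algebras with shift one and two. In particular, the known relations of the triangular $q$-Onsager algebra do not present the corresponding symmetry algebra.
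\end{abstract}

\maketitle

{\small MSC: 81R50; 81R10; 17B37.}

{\small {\bf Keywords}: Open XXZ spin chain, Coideal subalgebras, Shifted $q$-Onsager algebras.}

\section{Introduction}
The vertex operator solution of the infinite XXZ spin chain rests on the invariance of its Hamiltonian under $U_q(\widehat{sl_2})$ \cite{J92,DFJMN}. A boundary breaks this invariance, and the representation theory relevant to the model becomes that of the unbroken subalgebra. It is therefore important to know this subalgebra exactly. The half-infinite chain has the formal Hamiltonian
\begin{equation}\label{H}
H=-\frac12\sum_{k\geq1}\Big(\sigma_1^{k+1}\sigma_1^k+\sigma_2^{k+1}\sigma_2^k+\frac{q+q^{-1}}{2}\,\sigma_3^{k+1}\sigma_3^k\Big)+h_B ,
\end{equation}
where the sites are numbered from right to left and $h_B$ acts on the first one. Up to an additive constant, every $2\times2$ matrix $h_B$ can be written uniquely as
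\begin{equation}\label{hB}
h_B=-\frac{q-q^{-1}}{4}(\epsilon_+-\epsilon_-)\sigma_3-k_+\sigma_+-k_-\sigma_-,\qquad \epsilon_++\epsilon_-=1 .
\end{equation}

Extending \cite{BB13}, Baseilhac and Belliard \cite{BB16} constructed symmetries of (\ref{H}) for four types of boundary conditions. These come from homomorphisms to $U_q(\widehat{sl_2})$ from the $q$-Onsager algebra \cite{T03}, the augmented $q$-Onsager algebra \cite{IT}, and two algebras which they called the triangular and the $U_q(gl_2)$ invariant $q$-Onsager algebras. This gives a lower bound for the symmetry algebra. It is not shown there that no other symmetries exist, nor that the homomorphisms are injective.

Much has since been learned about the $q$-Onsager algebra. It has root vectors and Poincar\'e--Birkhoff--Witt (PBW) bases \cite{BK,Z26}, a Drinfeld-type presentation \cite{LW} and an FRT presentation \cite{BG}. Shifted versions of the Drinfeld-type presentation were introduced in \cite{LWW}. Symmetries of finite open chains of any spin are constructed in \cite{BGL}, and the triangular algebra is used in \cite{Ts} to solve the reflection equation. To our knowledge, the full symmetry algebra of (\ref{H}) has not been determined for any boundary field, and no complete set of relations is available in the triangular case.

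In this paper both problems are solved, for $q$ not a root of unity.
\begin{itemize}
\item For every $h_B$, we find all the symmetries of (\ref{H}) in the quantum loop algebra, together with a linear basis (Theorem \ref{main}). There are five types. The type $k_+=\epsilon_-=0$, $k_-\neq0$ is missing from the list of \cite{BB16}.
\item The same algebras are the full symmetry algebras of the corresponding chains of arbitrary spin (Theorem \ref{main} and Proposition \ref{exist}).
\item The two triangular symmetry algebras are identified with shifted $q$-Onsager algebras and are given finite presentations (Theorem \ref{pres}). It follows that the relations of \cite{BB16} are incomplete in the triangular case (Corollary \ref{cor}).
\end{itemize}

Section 2 introduces the five algebras and states the results. In Section 3 we prove that there are no further symmetries. The defining relations are derived in Section 4, and Section 5 contains some remarks. Explicit commutators are collected in Appendix A.

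\begin{notation}
The ground field is $\CC$, and $q\neq0$ is not a root of unity. We write $[X,Y]_q=qXY-q^{-1}YX$, $\xi=q-q^{-1}$ and $s=q+q^{-1}$. The normalization $\epsilon_++\epsilon_-=1$ is kept throughout.
\end{notation}

\section{Five types of $q$-Onsager symmetry algebras}
The central element $q^c$ of $U_q(\widehat{sl_2})$ acts as $1$ on the spin chain, so we work in the quotient $U$ by $q^c=1$. Let $e_i,f_i,K_i=q^{h_i}$ ($i=0,1$) be the Chevalley generators, so that $K_1=K$ and $K_0=K^{-1}$. Put $g_i=q^{-1}f_iK_i$. We give $e_1,g_0$ the \emph{weight} $1$, and $e_0,g_1$ the weight $-1$, while $K$ has weight $0$. The defining relations of $U$ are $KxK^{-1}=q^{2n}x$ for $x$ of weight $n$,
\begin{equation}\label{Urel}
[e_i,g_i]_q=\frac{K_i^2-1}{\xi},\qquad [g_i,e_{1-i}]_q=0,
\end{equation}
and the $q$-Serre relations $[x_i,[x_i,[x_i,x_{1-i}]_q]_{q^{-1}}]=0$ for $x=e,g$. The coproduct is
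\[
\Delta(e_i)=e_i\otimes1+K_i\otimes e_i,\qquad \Delta(g_i)=g_i\otimes1+K_i\otimes g_i,\qquad \Delta(K)=K\otimes K .
\]
We denote the antipode by $\cS$ and the counit by $\cE$, and write $\Delta(x)=x_{(1)}\otimes x_{(2)}$. A subspace $C$ is a left coideal if $\Delta(C)\subset U\otimes C$. Let $U^+$, $U^-$, $\Ub$ be the subalgebras generated by $\{e_0,e_1\}$, $\{g_0,g_1\}$, $\{e_0,e_1,K^{\pm1}\}$, respectively.

Let $\omega$ be the automorphism of $U$ exchanging the indices $0$ and $1$. Let $t$ be the anti-automorphism that exchanges $e_i$ with $g_i$ and fixes $K$. Both commute with $\Delta$. Finally, set
\[
E=[e_1,e_0]_q,\qquad G=[g_1,g_0]_q .
\]
We now attach a left coideal subalgebra $\cB\subset U$ to each type of boundary conditions.

\subsection{The $q$-Onsager algebra}
For arbitrary parameters, the elements
\[
W_0=k_+e_1+k_-g_1+\epsilon_+K,\qquad W_1=k_-e_0+k_+g_0+\epsilon_-K^{-1}
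\]
span a left coideal together with $1$. They satisfy the $q$-Dolan--Grady relations \cite[Sect.~2.1]{BB16}
\begin{equation}\label{DG}
[W_i,[W_i,[W_i,W_{1-i}]_q]_{q^{-1}}]=s^2k_+k_-[W_i,W_{1-i}] .
\end{equation}
For {\bf type I} ($k_+k_-\neq0$), $\cB$ is generated by $W_0,W_1$. It is isomorphic to the $q$-Onsager algebra, which is defined by (\ref{DG}); see \cite{IT,Kol}.

As in \cite[Sect.~3]{BB16}, we shall use descendants which survive when $k_\pm\to0$. By (\ref{Urel}), one has $[W_0,W_1]_q=\xi\epsilon_+\epsilon_-+k_+P$, where
\begin{equation}\label{P}
P=k_-(E+G)+q^{-1}s\xi\,(\tilde Z+k_+e_1g_0),\qquad \tilde Z=\epsilon_-e_1K^{-1}+\epsilon_+Kg_0 .
\end{equation}
Taking the coproduct of $[W_0,W_1]_q$ gives, for $k_+\neq 0$ and hence for all $k_+$,
\begin{equation}\label{DP}
\Delta(P)\in 1\otimes P+q^{-1}s\xi\,(e_1K^{-1}\otimes W_1+Kg_0\otimes W_0)+U\otimes1 .
\end{equation}
Likewise $[W_1,W_0]_q=\xi\epsilon_+\epsilon_-+k_-P'$, where $P'$ is $\omega(P)$ with $k_+\leftrightarrow k_-$ and $\epsilon_+\leftrightarrow\epsilon_-$. When $k_-\neq0$, define $X_r$ for $r\in\ZZ$ by
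\begin{equation}\label{X}
X_0=W_0,\qquad X_1=W_1,\qquad X_{r+1}-X_{r-1}=\frac{1}{sk_-}[X_r,P] .
\end{equation}
In type I these are, up to normalization, the real root vectors of \cite{BK}.

\subsection{The two triangular algebras}
Let $k_+=0$ and $k_-\neq0$, and let $\cB$ be generated by $W_0,W_1,P$. It is a left coideal by (\ref{DP}). We distinguish two types, and attach to each an integer $\ell$ and a scalar $\tau$:
\[
\begin{array}{llll}
\text{\bf type II}: & \epsilon_+\epsilon_-\neq0, & \ell=1, & \tau=\xi\epsilon_+\epsilon_-;\\[1mm]
\text{\bf type III}: & \epsilon_+=1,\ \epsilon_-=0,\quad & \ell=2,\quad & \tau=\xi .
\end{array}
\]
In type II, $\cB$ is the image in $U$ of the triangular $q$-Onsager algebra of \cite{BB16}.

For $\ell=1,2$, let $A^{(\ell)}$ be the abstract algebra with generators $X_0,\dots,X_{\ell+1}$ and the following Chevalley-type relations. The quadratic relations are
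\begin{equation}\label{quad}
\begin{array}{ll}
\ell=1:& [X_0,X_1]_q=[X_1,X_2]_q=\tau;\\[1mm]
\ell=2:& [X_0,X_1]_q=[X_1,X_2]_q=[X_2,X_3]_q=0,\\[1mm]
& [X_0,X_2]_q+\xi X_1^2=[X_1,X_3]_q+\xi X_2^2=\tau .
\end{array}
\end{equation}
With $\theta=[X_0,X_{\ell+1}]_q+[X_\ell,X_1]_q$, the two remaining relations are
\begin{equation}\label{quart}
\begin{split}
[X_0,[X_0,\theta]_{q^{-1}}]&=-\tau\xi s^2\,[X_0,X_1],\\
[X_{\ell+1},[X_{\ell+1},\theta]_{q}]&=-\tau\xi s^2\,[X_\ell,X_{\ell+1}] .
\end{split}
\end{equation}

For any $\ell\geq0$ and $\tau\neq0$, the \emph{$q$-Onsager algebra with shift $\ell$}, denoted $O_q^{(\ell)}$, has generators $X_r$ ($r\in\ZZ$) and $\theta_m$ ($m>\ell$). With the conventions $\theta_\ell=\tau$ and $\theta_m=0$ for $m<\ell$, its relations are, for all $m,n,r\in\ZZ$,
\begin{align}
[\theta_m,\theta_n]&=0,\label{Dr1}\\
[\theta_m+\theta_{m-2},X_r]&=[\theta_{m-1},X_{r+1}]_{q^2}+[\theta_{m-1},X_{r-1}]_{q^{-2}},\label{Dr2}\\
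[X_r,X_{n+1}]_q+[X_n,X_{r+1}]_q&=\theta_{n-r+1}+\theta_{r-n+1}-q^{-2}(\theta_{n-r-1}+\theta_{r-n-1}).\label{Dr3}
\end{align}
For $\ell=0$ this is the Lu--Wang presentation of the $q$-Onsager algebra \cite{LW}. Shifting such presentations is the idea behind the algebras of \cite{LWW}, and we claim no novelty for the definition.

\subsection{The augmented $q$-Onsager algebra}
For {\bf type IV} ($k_\pm=0$, $\epsilon_+\epsilon_-\neq0$), $\cB$ is generated by $K^{\pm1}$, $\tilde Z$ and $Z=\epsilon_+e_0K+\epsilon_-K^{-1}g_1$. These are multiples of $W_0,W_1,P,P'$. Thus $\cB$ is a left coideal, and it is the image in $U$ of the augmented $q$-Onsager algebra \cite{IT,BB13}. Note that $W_0,W_1,P,P'$ generate $\cB$ in each of the types I--IV.

\subsection{The $U_q(gl_2)$ invariant algebra}
For {\bf type V} ($k_\pm=0$, $\epsilon_+=1$, $\epsilon_-=0$), $\cB$ is generated by $K^{\pm1}$, $e_0$, $g_0$ and $M=E+t(E)$. It is a left coideal because
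\[
\Delta(E)=E\otimes1+1\otimes E+q^{-1}s\xi\,e_1K^{-1}\otimes e_0 .
\]
This is the image in $U$ of the fourth algebra of \cite{BB16}; see also \cite{Re,Kol}.

\subsection{Symmetry algebras of the Hamiltonians}
Fix a spin $j\in\{\frac12,1,\frac32,\dots\}$ and let $V=\CC^{2j+1}$. Let $S_3=\mathrm{diag}(2j,2j-2,\dots,-2j)$. Let $S_+$ and $S_-$ be the usual matrices, with nonzero entries exactly on the superdiagonal and the subdiagonal, such that $[S_+,S_-]=(q^{S_3}-q^{-S_3})/\xi$. We grade $\End V$ by giving $S_\pm$ the weight $\pm1$. The evaluation representation is
\[
\pi_\zeta:\quad e_1\mapsto\zeta S_+,\quad e_0\mapsto\zeta S_-,\quad f_1\mapsto\zeta^{-1}S_-,\quad f_0\mapsto\zeta^{-1}S_+,\quad K\mapsto q^{S_3}.
\]
Write $\pi=\pi_1$ and $\pi'=\partial_\zeta\pi_\zeta|_{\zeta=1}$. Let $\pi^{(N)}$ be the $N$-th tensor power of $\pi$, with $\pi^{(0)}=\cE$.

The only property of the bulk density $h\in\End(V\otimes V)$ that we use is
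\begin{equation}\label{bulk}
[h,(\pi\otimes\pi)\Delta(x)]=\tfrac{\xi}{2}(\pi'\otimes\pi-\pi\otimes\pi')\Delta(x),\qquad x\in U .
\end{equation}
For the density of (\ref{H}) this is checked on the generators, which suffices since both sides are derivations. For general $j$ one takes $h=-\frac\xi2\check R'(1)$, where the $R$-matrix $\check R(\zeta)$ of \cite{J85} intertwines $\pi_\zeta\otimes\pi_1$ with $\pi_1\otimes\pi_\zeta$ and $\check R(1)=1$. Then (\ref{bulk}) is the derivative of the intertwining relation.

For $h_B\in\End V$ acting on the first site, let $H_N=\sum_{k=1}^{N-1}h_{k+1,k}+h_B$. Summing (\ref{bulk}) over the bonds gives
\begin{equation}\label{tele}
[H_N,\pi^{(N)}(x)]=\tfrac\xi2(\pi'\otimes\pi^{(N-1)})\Delta(x)+(\pi^{(N-1)}\otimes D)\Delta(x),
\end{equation}
where
\[
D(x)=[h_B,\pi(x)]-\tfrac\xi2\pi'(x),\qquad D(xy)=D(x)\pi(y)+\pi(x)D(y).
\]
The first term of (\ref{tele}) is attached to the far end of the chain. It is the term which is dropped for $N\to\infty$ in the formal computations of \cite{J92,BB16}. To make our upper bound independent of this convention, we allow any term attached to the far end.

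\begin{defn}\label{defsym}
An element $x\in U$ is a \emph{symmetry} of the half-infinite chain if there are $m\geq1$ and $Y\in\End(V^{\otimes m})\otimes U$ such that
\[
[H_N,\pi^{(N)}(x)]=(\id\otimes\pi^{(N-m)})(Y)\qquad\text{for all }N>m .
\]
The set of symmetries is denoted $\Sym(h_B)$.
\end{defn}

We say that $h_B$ is \emph{adapted} to $\cB$ if $D$ vanishes on the generators of $\cB$, hence on $\cB$.

\begin{prop}\label{exist}
Let $\cB$ be of one of the types I--V.
\begin{enumerate}
\item For $j=\frac12$, the matrix (\ref{hB}) is adapted to $\cB$.
\item For any $j$, if $V$ is irreducible over $\cB$, then an adapted $h_B$ exists and is unique up to an additive constant. This is the case for generic parameters of each type.
\end{enumerate}
\end{prop}

\begin{thm}\label{main}
Let $j$ be arbitrary, let $\cB$ be of one of the types I--V, and let $h_B$ be adapted to $\cB$. Then
\[
\Sym(h_B)=\cB ,
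\]
and the last term of (\ref{tele}) vanishes for every symmetry. For $j=\frac12$ and an arbitrary matrix $h_B$, the algebra $\Sym(h_B)$ is the image of one of these algebras under $\id$, $\omega$, $t$ or $\omega t$.

Moreover, $\cB$ contains elements $F_0,F_1$ with $F_i-g_i\in\Ub$. Let $w$ run over a set of words such that the $w(g_0,g_1)$ form a basis of $U^-$. Then the products $w(F_0,F_1)\,b$ form a basis of $\cB$, where $b$ runs over the following monomials ($a,a'\geq0$, $n\in\ZZ$):
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{type}&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{V}\\ \hline
\rule{0pt}{4mm} b&1&X_1^a&X_2^{a'}X_1^a&K^n&e_0^aK^n
\end{array}
\end{equation}
\end{thm}

\begin{thm}\label{pres}
In types II and III, the assignments $X_r\mapsto X_r$ define isomorphisms
\[
A^{(\ell)}\cong O_q^{(\ell)}\cong\cB .
\]
A basis of this algebra is given by the monomials ordered according to
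\[
X_0<X_{-1}<X_{-2}<\cdots<\theta_{\ell+1}<\theta_{\ell+2}<\cdots\quad\cdots<X_3<X_2<X_1 .
\]
\end{thm}

\section{Completeness of the symmetry operators}
We first show that $\Sym(h_B)$ is a left coideal subalgebra, and that it is controlled by its intersection with $\Ub$. This intersection is then computed for each type.

\subsection{Left coideals of $U$}
The algebra $\Ub$ is graded by the number of letters $e_i$, called the degree. It has a second grading $\nu$, with $\nu(e_1)=\nu(K)=1$ and $\nu(e_0)=-1$. For $\nu$-homogeneous $x\in\Ub$, define $\partial_0x$ and $\partial_1x$ by
\[
\Delta(x)=K^{\nu(x)}\otimes x+\sum_{i}e_iK_i^{-1}K^{\nu(x)}\otimes\partial_ix+\cdots,
\]
where the omitted terms have a first factor of degree at least $2$. This formula shows that every left coideal contained in $\Ub$ is $\nu$-graded and stable under $\partial_0,\partial_1$. One has $\partial_0(xy)=\partial_0(x)y+q^{-2\nu(x)}x\,\partial_0(y)$.

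We use three standard facts about $U$.
\begin{itemize}
\item[(U1)] Multiplication $U^-\otimes U^+\otimes\CC[K^{\pm1}]\to U$ is bijective, and $U^\pm$ are presented by the $q$-Serre relations.
\item[(U2)] The invertible elements of $U$ are the nonzero multiples of the $K^n$. Indeed, when $U$ is filtered by the number of letters $e_i,g_i$, the associated graded algebra is a domain, by the PBW basis and commutation relations of \cite{Da}.
\item[(U3)] If $x\in\Ub$ and $\partial_0x=\partial_1x=0$, then $x\in\CC[K^{\pm1}]$. This is the injectivity of the map from $U^+$ to the $q$-shuffle algebra \cite[Thm.~15]{Ro}; see also \cite{T19}.
\end{itemize}

Let $U^-_m$ be the span of the words of length $m$ in $g_0,g_1$. We say that $U^-_m\Ub$ has \emph{$g$-degree} $m$. This defines a grading of $U$ as a coalgebra and a filtration of $U$ as an algebra. Let $(g_w)$ be a homogeneous basis of $U^-$, with $g_w$ of degree $|w|$. If $x=\sum g_wa_w$, with $a_w\in\Ub$, has top $g$-degree $m$, then the part of $\Delta(x)$ whose first factor has $g$-degree $m$ is
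\begin{equation}\label{top}
\sum_{|w|=m}(g_w\otimes1)\Delta(a_w).
\end{equation}
The next lemma is a leading term argument of the kind used for quantum symmetric pairs in \cite{Le,Kol}.

\begin{lem}\label{red}
Let $C\subset U$ be a left coideal subalgebra. Suppose that for each $w$ it contains an element $F_w$ equal to $g_w$ modulo terms of lower $g$-degree. Then every element of $C$ is uniquely of the form $\sum F_wa_w$ with $a_w\in C\cap\Ub$.
\end{lem}
\begin{proof}
Let $x=\sum g_wa_w\in C$ have top $g$-degree $m$, and let $|w|=m$. Apply the linear form $g_{w'}a\mapsto\delta_{ww'}\cE(a)$ to the first factor of $\Delta(x)$. By (\ref{top}) the result is $a_w$, so $a_w\in C$. Subtract $\sum_{|w|=m}F_wa_w$ from $x$ and use induction on $m$. Uniqueness follows from (U1).
\end{proof}

\begin{lem}\label{faith}
If $\pi^{(N)}(x)=0$ for all $N\geq0$, then $x=0$.
\end{lem}
\begin{proof}
The intersection $I$ of the kernels is an ideal and a coideal of the pointed Hopf algebra $U$. By the theorems of Heyneman--Radford and Taft--Wilson \cite[5.3.1, 5.4.1]{Mo}, a nonzero coideal of a pointed coalgebra contains a nonzero skew-primitive element. So if $I\neq0$, it contains some $x\neq0$ with $\Delta(x)=x\otimes1+K^n\otimes x$.

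Each component of $x$ for the $g$-degree satisfies the same equation. By (\ref{top}), a component of $g$-degree $m\geq1$ lies in $U^-_m$. By (U3), transported by $t$, it vanishes if $m\geq2$. The same argument applies to the degree in $\Ub$. Hence $x$ is a multiple of $K^n-1$, or a combination of $K_i-1$, $e_i$, $g_i$ for a single $i$. In both cases $\pi(x)\neq0$, a contradiction.
\end{proof}

\subsection{A one-site criterion}
Define $\varphi:U\to\End V$ by $\varphi(x)=\pi(\cS x_{(1)})D(x_{(2)})$.

\begin{lem}\label{crit}
For any $h_B$ and any $x\in U$, the following are equivalent:
\begin{enumerate}
\item $x\in\Sym(h_B)$;
\item $(\id\otimes D)\Delta(x)=(\id\otimes\pi)\Delta(y)$ for some $y\in U$;
\item $(\id\otimes\varphi)\Delta(x)\in U\otimes1$.
\end{enumerate}
Consequently $\Sym(h_B)$ is a left coideal subalgebra, on which $\varphi$ takes scalar values.
\end{lem}
\begin{proof}
The map $\Phi(u\otimes A)=u_{(1)}\otimes\pi(\cS u_{(2)})A$ is a bijection of $U\otimes\End V$. It sends $(\id\otimes D)\Delta(x)$ to $(\id\otimes\varphi)\Delta(x)$, and $(\id\otimes\pi)\Delta(y)$ to $y\otimes1$. So (2) and (3) are equivalent. By (\ref{tele}), (2) implies (1) with $m=1$.

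Assume (1), and absorb the first term of (\ref{tele}) into $Y$. Applying Lemma \ref{faith} to the $N-m-1$ middle sites, we get
\[
(\pi^{(m)}\otimes\id\otimes D)(\Delta\otimes\id)\Delta(x)=\big(\id\otimes(\id\otimes\pi)\Delta\big)(Y).
\]
Apply $\id\otimes\Phi$, and let $\bar\varphi$ denote $\varphi$ modulo scalar matrices. We find that the map $(\pi^{(m)}\otimes\id)\Delta$, acting on the first factor, annihilates $(\id\otimes\bar\varphi)\Delta(x)$. This map is injective, since its composite with $A\otimes u\mapsto A\,\pi^{(m)}(\cS u_{(1)})\otimes u_{(2)}$ is $u\mapsto1\otimes u$. Hence (3) holds.

By (3) and coassociativity, $\Sym(h_B)$ is the largest left coideal on which $\varphi$ is scalar. It is a subalgebra, because products of left coideals are left coideals and
\[
\varphi(xy)=\pi(\cS y_{(1)})\varphi(x)\pi(y_{(2)})+\cE(x)\varphi(y).\qedhere
\]
\end{proof}

The maps $\omega$ and $t$ have counterparts on $V$. The automorphism $A\mapsto A^\omega$ of $\End V$ with $S_\pm\mapsto S_\mp$ and $S_3\mapsto-S_3$ satisfies $\pi_\zeta(\omega x)=\pi_\zeta(x)^\omega$. Transposition followed by a suitable diagonal conjugation gives an anti-automorphism $A\mapsto A^*$ with $S_\pm^*=q^{-1}S_\mp q^{\pm S_3}$. It satisfies $\pi_\zeta(tx)=\pi_{1/\zeta}(x)^*$. By condition (2) of the lemma,
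\begin{equation}\label{disc}
\omega\Sym(h_B)=\Sym(h_B^\omega),\qquad t\Sym(h_B)=\Sym(h_B^*),
\end{equation}
and the kernels of $D$ correspond in the same way.

\begin{lem}\label{mat}
\begin{enumerate}
\item If $\varphi(K^n)$ is scalar for some $n\neq0$, then $h_B$ is diagonal.
\item Let $\gamma\in\CC$. If $D(e_1+\gamma K)=0$, then $h_B$ is upper triangular. If $D(g_1+\gamma K)=0$, then $h_B$ is lower triangular.
\item Let $h_B$ be diagonal. Then $D$ and $\varphi$ preserve weights. One has $D(e_1)=0$ if and only if $h_B-\frac\xi4S_3$ is scalar. Each of the conditions $D(e_0)=0$ and $D(g_0)=0$ holds if and only if $h_B+\frac\xi4S_3$ is scalar.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The matrix $\varphi(K^n)=q^{-nS_3}h_Bq^{nS_3}-h_B$ is traceless, hence zero, and $q^{nS_3}$ has simple spectrum.

(2) The first hypothesis reads $[h_B,S_++\gamma q^{S_3}]=\frac\xi2S_+$. Suppose that the lowest weight component $L\neq 0$ of $h_B$ has negative weight. If $\gamma\neq0$ we get $[L,q^{S_3}]=0$, so $L$ is diagonal. If $\gamma=0$ we get $[L,S_+]=0$, so $L$ is a polynomial in $S_+$. Both are impossible. The second assertion follows by applying $t$.

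(3) This follows from $[S_3,S_\pm]=\pm2S_\pm$, since a diagonal matrix commuting with $S_+$ or $S_-$ is scalar.
\end{proof}

\subsection{Symmetries in the Borel subalgebra}
Let $h_B$ be adapted to $\cB$. Since $\cB$ is a left coideal, $(\id\otimes D)\Delta$ vanishes on $\cB$. Thus $\cB\subset\Sym(h_B)$.

Put $u_2=[e_0,E]/s$ and $u_3=[u_2,E]/s$, which lie in $U^+$. It is shown in Appendix A that in types II and III
\begin{equation}\label{X2}
X_2=k_-u_2+\epsilon_+K^{-1}-\xi\epsilon_-EK^{-1}-\frac{\xi^2\epsilon_-}{k_-}\big(q^{-2}\epsilon_-e_1K^{-2}+\epsilon_+g_0\big),
\end{equation}
and that in type III
\begin{equation}\label{X3}
X_1=k_-e_0,\qquad X_2=k_-u_2+K^{-1},\qquad X_3=k_-u_3-\xi EK^{-1}-\frac{\xi^2}{k_-}g_0 .
\end{equation}
In particular, all the monomials (\ref{table}) lie in $\cB\cap\Ub$.

\begin{prop}\label{borel}
The monomials (\ref{table}) form a basis of $C=\Sym(h_B)\cap\Ub$.
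\end{prop}
\begin{proof}
By Lemma \ref{crit}, $C$ is a left coideal subalgebra. We shall use the following remark:
\begin{equation}\label{phiD}
\Delta(x)\in K^{n}\otimes x+U\otimes\ker D\quad\Longrightarrow\quad\varphi(x)=q^{-nS_3}D(x).
\end{equation}

$\bullet$ {\bf Generic boundary conditions (type I).}
The matrix $h_B$ is not diagonal. Otherwise the weight components of $D(W_0)=D(W_1)=0$ would give $D(e_1)=D(e_0)=0$, against Lemma \ref{mat}(3). So $K^n\notin C$ for $n\neq0$, by Lemma \ref{mat}(1).

Suppose that $C\neq\CC$. As $C$ is $\nu$-graded, it contains an element of positive degree. Applying the $\partial_i$ and using (U3), we obtain a $\nu$-homogeneous element
\[
x=\alpha e_1K^{n-1}+\beta e_0K^{n+1}+\gamma K^n\in C,\qquad(\alpha,\beta)\neq(0,0).
\]
The elements $\partial_1x=\alpha K^{n-1}$ and $\partial_0x=\beta K^{n+1}$ of $C$ must be scalars. Up to $\omega$ and rescaling, we may thus assume $x=e_1+\gamma K$. By (\ref{phiD}), $D(x)$ is a multiple of $q^{S_3}$. But $\tr D(x)=0$ and $\tr q^{S_3}\neq0$, so $D(x)=0$. Then $D$ also annihilates $(W_0-k_+x)/k_-$, which has the form $g_1+\gamma'K$. By Lemma \ref{mat}(2), $h_B$ is diagonal, a contradiction.

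\smallskip
$\bullet$ {\bf Diagonal boundary conditions (types IV and V).}
For later use, we only assume here that
\begin{equation}\label{hyp}
h_B\text{ is diagonal},\qquad D(\tilde Z)=0,\qquad\epsilon_+\neq0 .
\end{equation}
Then $K^{\pm1}\in C$, so $C$ is graded by weight as well as by $\nu$. Hence $C=C^+\,\CC[K^{\pm1}]$ with $C^+=C\cap U^+$. The equation $D(\tilde Z)=0$ reads
\[
\epsilon_-D(e_1)q^{-S_3}+\epsilon_+q^{S_3}D(g_0)=0 .
\]

Let $\epsilon_-\neq0$. By Lemma \ref{mat}(3), $D(e_1)$ and $D(g_0)$ cannot both vanish. So neither does, and neither does $D(e_0)$. Thus $\varphi(e_i)$ is a nonzero matrix of nonzero weight, and $e_i\notin C$ for $i=0,1$. By (U3), $C^+=\CC$.

Let $\epsilon_-=0$. Then $D(g_0)=0$, so $h_B=-\frac\xi4S_3$ up to a constant. Thus $D(e_0)=0$ and $D(e_1)=-\xi\pi(e_1)$, and $\CC[e_0]\subset C^+$. Suppose that $x\in C^+\setminus\CC[e_0]$ has minimal degree. We may take it homogeneous for the weight and with no component in $\CC[e_0]$. By minimality,
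\begin{equation}\label{min}
\Delta(x)\in K^{\nu(x)}\otimes x+U\otimes\CC[e_0].
\end{equation}
In particular $\partial_ix\in\CC[e_0]$. By (U3), $x$ has no component with two or more letters $e_1$. So $x$ is a combination of words with one letter $e_1$ and a fixed number $n$ of letters $e_0$, and $\partial_0x=0$.

Define $y_0=e_1$ and $y_{a+1}=y_ae_0-q^{2a-2}e_0y_a$. Then $\partial_0y_a=0$ by induction, and $y_3=0$ is a $q$-Serre relation. Moreover
\[
\pi(y_0)=S_+,\qquad\pi(y_1)=S_+S_--q^{-2}S_-S_+,\qquad\pi(y_2)=[\pi(y_1),S_-].
\]
The first and last entries of the diagonal matrix $\pi(y_1)$ are nonzero and have ratio $-q^{2}\neq1$. So $\pi(y_1)$ is not scalar, and $\pi(y_2)\neq0$.

Now $x$ is a combination of the $y_ae_0^{n-a}$ with $a\leq\min(n,2)$. If $a$ is the least index that occurs, then $\partial_0^{n-a}x$ is a nonzero multiple of $y_a$. Hence $a=n$, and we may take $x=y_n$ with $n\leq2$. By (\ref{phiD}) and (\ref{min}), $\varphi(x)=-\xi q^{(n-1)S_3}\pi(y_n)$. This is not scalar, a contradiction. Therefore $C^+=\CC[e_0]$.

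\smallskip
$\bullet$ {\bf Triangular boundary conditions (types II and III).}
Since $D(W_0)=0$, the matrix $h_B$ is lower triangular by Lemma \ref{mat}(2). Let $h_d$ be its diagonal part, with associated maps $D_d$ and $\varphi_d$. The differences $D-D_d$ and $\varphi-\varphi_d$ strictly lower weights. By (\ref{P}), the weight one component of $D(P)=0$ gives $D_d(\tilde Z)=0$. So $h_d$ satisfies (\ref{hyp}). By the previous case, $R=\Sym(h_d)\cap\Ub$ is generated by $K^{\pm1}$ in type II, and by $K^{\pm1},e_0$ in type III.

Let $p:\Ub\to R$ be the Hopf algebra projection which annihilates the generators $e_i$ not in $R$. It preserves weights. Let $0\neq x\in C$. Taking the part of highest total weight in Lemma \ref{crit}(3), we see that the highest weight component of $x$ lies in $R$. This component is fixed by $p$, so $p(x)\neq0$. Thus $p$ is injective on $C$.

The image $p(C)$ is a left coideal subalgebra of $R$. The element $p(X_\ell)$ is a nonzero multiple of $K^{-1}$, and $p(X_1)=k_-e_0$ in type III. So, up to nonzero factors, $p$ maps the monomials (\ref{table}) bijectively to the monomials $e_0^aK^n\in R$ with $n\leq0$. It remains to show that no positive power of $K$ occurs in $p(C)$.

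Suppose that one occurs in a $\nu$-homogeneous element $\sum_ac_ae_0^aK^{\nu+a}$ of $p(C)$. Applying $\partial_0^a$, for the largest $a$ with $c_a\neq0$, shows that $K^n\in p(C)$ for some $n>0$. Then $p(X_\ell)$ is invertible in $p(C)$, and so $X_\ell$ is invertible in $C$. This contradicts (U2), since $X_\ell$ has a nonzero component $k_-e_0$ or $k_-u_2=-qk_-y_2/s$ of positive degree.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Elements $F_i\in\cB$ with $F_i-g_i\in\Ub$ are given by
\begin{equation}\label{F}
\begin{array}{lll}
\text{type I:}&F_0=W_1/k_+,&F_1=W_0/k_-;\\[1mm]
\text{types II, III:}\quad&F_0=-k_-X_{\ell+1}/(\xi\tau),\quad&F_1=X_0/k_-;\\[1mm]
\text{type IV:}&F_0=K^{-1}\tilde Z/\epsilon_+,&F_1=KZ/\epsilon_-;\\[1mm]
\text{type V:}&F_0=g_0,&F_1=q^{-2}s^{-1}[e_0,M]K^2 .
\end{array}
\end{equation}
The second line follows from (\ref{X2}) and (\ref{X3}), and the last one from (\ref{A4}). Apply Lemma \ref{red} to $\Sym(h_B)$, with $F_w=w(F_0,F_1)$. By Proposition \ref{borel}, the products $w(F_0,F_1)\,b$ form a basis of $\Sym(h_B)$. They belong to $\cB\subset\Sym(h_B)$, so the two algebras coincide. We have already seen that $(\id\otimes D)\Delta$ vanishes on $\cB$.

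Now let $j=\frac12$. On the parameters of (\ref{hB}), the map $h_B\mapsto h_B^*$ exchanges $k_+$ with $k_-$. The map $h_B\mapsto h_B^\omega$ exchanges in addition $\epsilon_+$ with $\epsilon_-$. These operations bring any set of parameters to one of the types I--V. We conclude by (\ref{disc}) and Proposition \ref{exist}(1), which is proved next. \qed

\subsection{Proof of Proposition \ref{exist}}
In type V take $h_B=-\frac\xi4S_3$, which is (\ref{hB}) when $j=\frac12$. Then $D$ annihilates $K^{\pm1},e_0,g_0$, and $D(M)=-\xi\pi(E)+\xi\pi(E)^*=0$ because $\pi(E)$ is diagonal. Here $V$ is always irreducible. In all types, uniqueness follows from Schur's lemma. From now on we consider the types I--IV.

(1) For $j=\frac12$ and $h_B$ as in (\ref{hB}), one finds $D(K^{\pm1})=\pm\xi(k_+\sigma_+-k_-\sigma_-)$ and
\begin{align*}
D(e_1)&=-\xi\epsilon_+\sigma_++k_-\sigma_3,&D(g_1)&=\xi\epsilon_+\sigma_--k_+\sigma_3,\\
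D(e_0)&=-\xi\epsilon_-\sigma_--k_+\sigma_3,&D(g_0)&=\xi\epsilon_-\sigma_++k_-\sigma_3 .
\end{align*}
Hence $D(W_0)=D(W_1)=0$, which is the observation of \cite{BB13,BB16}. It follows that $D(P)=D(P')=0$ for $k_+k_-\neq0$, and by continuity for all $k_\pm$.

(2) We claim that $\tr\pi_\zeta(x)=\tr\pi_{1/\zeta}(x)$ for $x\in\cB$. As $W_0,W_1,P,P'$ depend polynomially on the parameters, it suffices to treat generic parameters and a word $x$ in $W_0,W_1$. The map $*$, followed by the diagonal conjugation that multiplies $S_+$ by $k_+/k_-$, sends $\pi_{1/\zeta}(W_i)$ to $\pi_\zeta(W_i)$. So we must show that $\tr\pi_\zeta(x)$ is unchanged when the word $x$ is reversed.

We use an argument familiar from the theory of tridiagonal pairs \cite{T03}. Generically $\pi_\zeta(W_0)$ has distinct eigenvalues $\lambda_a$, as one sees at $k_\pm=0$. By (\ref{DG}), an off-diagonal entry $(a,b)$ of $\pi_\zeta(W_1)$ in an eigenbasis vanishes unless
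\[
\lambda_a^2+\lambda_b^2-(q^2+q^{-2})\lambda_a\lambda_b=s^2k_+k_- .
\]
The graph with these pairs as edges has no cycle. Indeed, along a cycle we would have $\lambda_{n+1}+\lambda_{n-1}=(q^2+q^{-2})\lambda_n$, and this recurrence has no nonzero periodic solution. So a closed walk crosses each edge equally often in both directions. Writing the trace as a sum over closed walks, and reversing each walk, proves the claim.

Thus $\tr\pi'(x)=0$ on $\cB$. If $V$ is irreducible, then $\pi(\cB)=\End V$. For $x\in\cB$ with $\pi(x)=0$ we get $\tr(\pi'(x)\pi(y))=\tr\pi'(xy)=0$ for all $y\in\cB$, so $\pi'(x)=0$. Therefore $\frac\xi2\pi'$ induces a derivation of $\End V$. This derivation is inner, which gives $h_B$.

Finally, $\pi(\tilde Z)=S_+(\epsilon_-q^{-S_3}+q\epsilon_+)$ and $\pi(Z)=S_-(\epsilon_+q^{S_3}+q\epsilon_-)$. So $V$ is generically irreducible in type IV. Irreducibility is an open condition, so the same holds in types I and II. In type III, the images of the generators $W_0,e_0,P$ become nonzero multiples of $q^{S_3},S_-,S_+$ at $k_-=0$, and we conclude in the same way. \qed

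\section{Derivation of the defining relations}
\subsection{Proof of Theorem \ref{pres}}
We construct surjections $A^{(\ell)}\to O_q^{(\ell)}\to\cB$, and then show that their composite is injective. The basis of Theorem \ref{main} is available for all parameters of types II and III, by Proposition \ref{exist}(1).

\smallskip
$\bullet$ {\bf The map $O_q^{(\ell)}\to\cB$.}
We use the following result of Lu and Wang \cite[Sect.~2.5]{LW}, which builds on \cite{BK}. Let $q$ be an indeterminate, let $k_+k_-\neq0$, and let $W_0,W_1$ satisfy (\ref{DG}). Then there are polynomials $X_r,\theta_m$ in $W_0,W_1$ which satisfy (\ref{Dr1})--(\ref{Dr3}), with
\[
X_0=W_0,\qquad X_1=W_1,\qquad\theta_0=-k_+k_-/\xi,\qquad\theta_m=0\quad(m<0).
\]
In the notation of \cite{LW}, take $\mathbb K_0=\mathbb K_1=1$, $X_r=(-qk_+k_-)^{1/2}B_{1,r-1}$ and $\theta_m=-k_+k_-\Theta_m$.

By (\ref{Dr3}), $\theta_1=[W_0,W_1]_q=\xi\epsilon_+\epsilon_-+k_+P$. So (\ref{Dr2}) for $m=1$ is the recursion (\ref{X}). The other $\theta_m$ are determined recursively by (\ref{Dr3}) with $r=0$. Therefore all $X_r,\theta_m$ are polynomials in $e_i,g_i,K^{\pm1}$ with coefficients in $\mathbb Q[q^{\pm1},\xi^{-1},s^{-1},\epsilon_\pm,k_+,k_-^{\pm1}]$. In the representations $\pi^{(N)}$ with $j=\frac12$, the relations become matrix identities over this ring. They can be specialized to our value of $q$ and to $k_+=0$. By Lemma \ref{faith}, they then hold in $U$.

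At $k_+=0$ we have $\theta_0=0$ and $\theta_1=\xi\epsilon_+\epsilon_-$. In type III we have $\theta_1=0$, and $\theta_2=[X_0,X_2]_q+\xi X_1^2=\xi$ by (\ref{A3}). In both types we obtain a homomorphism $O_q^{(\ell)}\to\cB$. It is surjective, because $X_0,\dots,X_{\ell+1}$ generate $\cB$ by Theorem \ref{main} and (\ref{F}).

\smallskip
$\bullet$ {\bf The map $A^{(\ell)}\to O_q^{(\ell)}$.}
The cases $n=r$ and $n=r+1$ of (\ref{Dr3}) read
\begin{equation}\label{low}
[X_r,X_{r+1}]_q=\theta_1,\qquad[X_r,X_{r+2}]_q+\xi X_{r+1}^2=\theta_2 ,
\end{equation}
and they contain (\ref{quad}). The case $(r,n)=(0,\ell)$ gives $\theta=\theta_{\ell+1}$. For $m=\ell+1$, relation (\ref{Dr2}) is
\begin{equation}\label{shift}
[\theta_{\ell+1},X_r]=\tau\xi s\,(X_{r+1}-X_{r-1}).
\end{equation}
Using (\ref{shift}) and $[X_{-1},X_0]_q=[X_0,X_1]_q$, we get
\[
[X_0,[X_0,\theta]_{q^{-1}}]=[[\theta,X_0],X_0]_q=\tau\xi s\big([X_1,X_0]_q-[X_0,X_1]_q\big)=-\tau\xi s^2[X_0,X_1].
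\]
In the same way,
\begin{align*}
[X_{\ell+1},[X_{\ell+1},\theta]_q]&=-[X_{\ell+1},[\theta,X_{\ell+1}]]_q\\
&=-\tau\xi s\big([X_\ell,X_{\ell+1}]_q-[X_{\ell+1},X_\ell]_q\big)=-\tau\xi s^2[X_\ell,X_{\ell+1}].
\end{align*}
This is (\ref{quart}), so the map is well defined. Its image contains $\theta_{\ell+1}$, hence all $X_r$ by (\ref{shift}), hence all $\theta_m$ by (\ref{Dr3}).

\smallskip
$\bullet$ {\bf Injectivity.}
Filter $A^{(\ell)}$ by giving $X_0,X_{\ell+1}$ degree $1$ and $X_1,\dots,X_\ell$ degree $0$. By (\ref{quad}), in the associated graded algebra each of $X_1,\dots,X_\ell$ commutes with every generator up to a power of $q$. By (\ref{quart}), $X_0$ and $X_{\ell+1}$ satisfy there the two $q$-Serre relations. Define $F_0,F_1\in A^{(\ell)}$ as in (\ref{F}). By (U1) and induction on the degree, $A^{(\ell)}$ is spanned by the products $w(F_0,F_1)\,b$ of Theorem \ref{main}. Their images in $\cB$ are linearly independent. So the composite map is injective, and both surjections are isomorphisms.

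\smallskip
$\bullet$ {\bf The PBW basis.}
By (\ref{F}), (\ref{shift}), (\ref{Dr3}) and induction on $n\geq0$, the terms of top $g$-degree of $X_{-n}$, $\theta_{\ell+1+n}$ and $X_{\ell+1+n}$ are nonzero multiples of
\[
(\ad G)^ng_1,\qquad[g_1,(\ad G)^ng_0]_q,\qquad(\ad G)^ng_0,
\]
where $\ad G=[G,\cdot\,]$. Up to normalization these are Damiani's root vectors. Their monomials, in the order stated in the theorem, form a basis of $U^-$ \cite{Da,T19}. We conclude by Lemma \ref{red} and Proposition \ref{borel}. \qed

\subsection{Comparison with the known algebras}
With its central element set to $1$, the triangular $q$-Onsager algebra $O^t_q$ of \cite{BB16} has generators $\mathsf T_0,\mathsf T_1,\mathsf P$ and relations
\[
[\mathsf T_0,\mathsf T_1]_q=\xi\epsilon_+\epsilon_-,\qquad[\mathsf T_0,[\mathsf T_0,\mathsf P]_{q^{-1}}]=[\mathsf T_1,[\mathsf T_1,\mathsf P]_q]=s^2k_-[\mathsf T_0,\mathsf T_1].
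\]
It maps onto the algebra $\cB$ of type II by $\mathsf T_i\mapsto W_i$, $\mathsf P\mapsto P$. Below, a character is an algebra homomorphism to $\CC$.

\begin{cor}\label{cor}
\begin{enumerate}
\item The map $O^t_q\to\cB$ is not injective.
\item The symmetry algebra of type III is not isomorphic to any algebra of type I, II, IV or V.
\item The algebra $O_q^{(\ell)}$ embeds in $U$ if and only if $\ell\leq2$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By (\ref{X}), a character of $\cB$ takes the same value on $X_{r+1}$ and $X_{r-1}$. As the $X_r$ generate $\cB$, it is determined by its values on $W_0,W_1$. On the other hand, $O^t_q$ has a character with $\mathsf T_0\mapsto\epsilon_+$, $\mathsf T_1\mapsto\epsilon_-$ and any prescribed value on $\mathsf P$.

(2) In commuting variables, (\ref{DG}) and (\ref{quart}) are trivial. So there are infinitely many characters in type I and, by (\ref{quad}), in type II. In type III there are exactly four, given by $X_2=X_0$, $X_3=X_1$ and $(X_0,X_1)=(\pm1,0),(0,\pm1)$. Next, by (U2) and Lemma \ref{mat}(1), the invertible elements in type III are scalars. In types IV and V, the algebra contains the invertible element $K$.

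(3) The value of $\tau$ can be changed by rescaling the generators. So $O_q^{(\ell)}$ embeds for $\ell=1,2$ by Theorem \ref{pres}, and the case $\ell=0$ is that of the $q$-Onsager algebra. Let $\ell\geq3$. For a character, (\ref{shift}) and (\ref{low}) give $X_{r+2}=X_r$, $X_0X_1=0$ and $X_0^2+X_1^2=0$. So all $X_r$ vanish, and (\ref{Dr3}) with $(r,n)=(0,\ell-1)$ gives $\tau=0$. Hence $O_q^{(\ell)}$ has no character, whereas every subalgebra of $U$ has the character $\cE$.
\end{proof}

\section{Concluding remarks}
The three types with $k_-\neq0$ are described by a single set of relations, (\ref{Dr1})--(\ref{Dr3}). The type is read from the order of vanishing $\ell=0,1,2$ of the series $\sum_m\theta_mz^m$ at $z=0$. By (\ref{table}), $\ell$ is also the number of PBW generators of $\cB\cap\Ub$. Corollary \ref{cor}(3) explains why no further degeneration of this kind occurs. It would be interesting to know whether larger shifts are realized by boundaries that carry their own degrees of freedom.

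Theorem \ref{main} concerns symmetries that belong to the quantum loop algebra, which is where the spin chain operators of \cite{BB16} come from. It makes no claim about operators outside $U$, such as elements of its completions. For $j=\frac12$ it covers every one-site boundary term. For $j>\frac12$ it covers the adapted ones, and the other matrices $h_B$ are not treated here.

Finally, the proofs of Lemmas \ref{red} and \ref{crit} use little that is specific to $sl_2$. They suggest that the higher rank problem raised in \cite{BB16} also reduces to a computation in a Borel subalgebra.

\appendix
\section{Descendant generators for triangular boundary conditions}
The first two identities below follow directly from (\ref{Urel}). The last two are obtained from them with the anti-automorphism $\omega t$, which exchanges $E$ and $G$:
\begin{equation}\label{A1}
\begin{aligned}
{}[e_0,G]&=-sg_1,&\qquad [e_1,G]&=q^{-2}sK^2g_0,\\
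[g_1,E]&=se_0,&[E,Kg_0]&=se_1K^{-1}.
\end{aligned}
\end{equation}
They give $[E,G]=q^{-2}s[K^2g_0,e_0]_q-s[e_1,g_1]_q=0$. We also have
\begin{equation}\label{A2}
\begin{aligned}
{}[e_0,Kg_0]&=q(K^{-1}-K)/\xi,&\qquad[e_0,e_1K^{-1}]&=-qEK^{-1},\\
[K^{-1},Kg_0]&=-q\xi g_0,&[K^{-1},e_1K^{-1}]&=-q^{-1}\xi e_1K^{-2}.
\end{aligned}
\end{equation}
Let $k_+=0$, so that $X_0=k_-g_1+\epsilon_+K$ and $X_1=k_-e_0+\epsilon_-K^{-1}$. By (\ref{P}), (\ref{A1}) and (\ref{A2}),
\[
\frac{[X_1,P]}{sk_-}=k_-(u_2-g_1)+\epsilon_+(K^{-1}-K)-\xi\epsilon_-EK^{-1}-\frac{\xi^2\epsilon_-}{k_-}\big(q^{-2}\epsilon_-e_1K^{-2}+\epsilon_+g_0\big).
\]
Adding $X_0$ gives (\ref{X2}).

Now let also $\epsilon_+=1$, $\epsilon_-=0$. The Jacobi identity gives $[u_2,G]=-se_0$ and $[u_2,Kg_0]=[e_0,e_1K^{-1}]=-qEK^{-1}$. Hence
\[
\frac{[X_2,P]}{sk_-}=k_-(u_3-e_0)-\xi EK^{-1}-\frac{\xi^2}{k_-}g_0 ,
\]
and adding $X_1$ gives (\ref{X3}). Next, the commutator of the relation $[g_1,e_0]_q=0$ with $E$ yields $[g_1,u_2]_q+\xi e_0^2=0$. Since $[g_1,K^{-1}]_q=[K,u_2]_q=0$, we obtain
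\begin{equation}\label{A3}
[X_0,X_2]_q+\xi X_1^2=k_-^2\big([g_1,u_2]_q+\xi e_0^2\big)+\xi=\xi .
\end{equation}

Lastly, $t(E)=\omega(G)$. So $[e_0,t(E)]=\omega([e_1,G])=q^2sg_1K^{-2}$ by (\ref{A1}), and
\begin{equation}\label{A4}
q^{-2}s^{-1}[e_0,M]K^2=g_1+q^{-2}u_2K^2 .
\end{equation}

\end{document}
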